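\documentclass[10pt,reqno]{amsart}
\usepackage[top=30mm,bottom=35mm,inner=30mm,outer=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Wc}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\dd}{\mathrm d}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

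\begin{document}

\title[The parity of anomalies]{Trace anomalies are parity even and current anomalies are parity odd in conformal quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wess-Zumino condition admits anomalies of the ``wrong'' parity: Chern and Pontryagin forms in the trace of the stress tensor, and terms such as $F^2$ or the Euler density in the divergence of a current. We prove that none of them occurs in a unitary conformal quantum field theory, in any dimension $d\geq3$ and for any compact connected symmetry group. In particular, the anomaly of a current always descends from an anomaly polynomial. The proof is based on causal factorization and the spectrum condition, and it needs no Lagrangian, regularization or CP invariance. For theories with running couplings we show that the parity-odd term in the trace identity is, to all orders, a combination of the beta functions.
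\end{abstract}

\maketitle

\section{Introduction}

When a quantum field theory is coupled to external fields, its Ward identities typically acquire additional c-number terms. These \emph{anomalies} obey the Wess-Zumino condition \cite{WZ71}, a cohomological equation whose solutions are well understood \cite{BDK90,BBH00,DS93,Bou07}. Cohomology does not decide, however, which solutions occur. In four dimensions, with a metric and an abelian gauge field as external fields, it allows
\begin{align}
T^\mu{}_\mu&=c\,C^2-a\,E+k\,F^2+\bigl[e_1R\tilde R+e_2F\tilde F\bigr]\ ,\label{eq:intro1}\\
\nabla_\mu J^\mu&=k_1R\tilde R+k_2F\tilde F+\bigl[e_3\,C^2+e_4\,E+e_5\,F^2\bigr]\ ,\label{eq:intro2}
\end{align}
where $C$ is the Weyl tensor and $E$ the Euler density.\footnote{For $e_4\neq0$, consistency requires a further term in \eqref{eq:intro1} which is not gauge invariant.} The terms outside the brackets are present already for free fields. Those inside have the opposite parity. Nakayama asked whether CP violating theories can have them \cite{Nak12} and later called them \emph{impossible anomalies} \cite{Nak18}. He pointed out that the absence of suitable conformal three-point functions at separated points (see e.g.\ \cite{Sta12}) does not rule them out, and he realized several of them by semi-local terms in higher derivative models. This left the question whether some general principle excludes them in unitary theories.

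Most of the subsequent work concerns the Pontryagin density $R\tilde R$ in \eqref{eq:intro1}. For a Weyl fermion, a nonzero imaginary coefficient was reported in \cite{BGL14}, whereas other calculations gave zero \cite{BM16,FZ19,LQZ23}. The last of these papers also treats higher dimensions at leading order. There are model independent arguments in four dimensions for theories whose symmetries are compatible with dimensional regularization \cite{LQZ24}, and under an assumption on discrete symmetries \cite{KLO26}. The result closest to ours is due to Corian\`o and Lionetti \cite{CL26}. Continuing \cite{CLM23}, they show that $e_1$ and $e_2$ are incompatible with the special conformal Ward identities for the three-point functions $\langle TTT\rangle$ and $\langle JJT\rangle$; the details of the gravitational calculation are deferred to a later article. Their analysis concerns four dimensions and an abelian gauge field. It takes the conformal Ward identities as an input, which amounts to discarding a surface term at infinity, and it does not address \eqref{eq:intro2}.

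In this paper we answer the question for both kinds of anomalies, in all dimensions $d\geq3$ and for all compact connected symmetry groups. We describe the coupling to external fields by local S-matrices in the sense of Bogoliubov and Epstein-Glaser. We prove that the parity-odd part of the trace anomaly vanishes (Theorem~\ref{thm:trace}). We also prove that, after a finite renormalization, the current anomaly is parity odd and is obtained by descent from a polynomial in Chern and Pontryagin forms (Theorem~\ref{thm:main}). Both statements hold whenever the stress tensor and the currents create no massless particle from the vacuum, which is automatic for a scale invariant vacuum. An impossible anomaly therefore requires a Goldstone boson.

The additional constraints come from the symmetries of the flat background. In Section~\ref{sec:framework} we derive their Ward identities from the local ones and show that there is no surface term. Section~\ref{sec:review} recalls the parity-odd solutions of the Wess-Zumino condition. In Section~\ref{sec:trace} we consider the $(d/2)$-point function, one order below the function in which the trace anomaly is usually studied. It depends on too few vectors to have a parity-odd part, but a parity-odd trace anomaly would make the special conformal variation of this part equal to a nonzero Chern-Simons term. The same argument applies to theories with running couplings. For these we show in Section~\ref{sec:running} that the parity-odd term in the trace identity can be absorbed into the composite fields, to all orders and in any renormalization scheme (Theorem~\ref{thm:running}).

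Current anomalies are the subject of Section~\ref{sec:current}. Invariance under constant gauge transformations removes all parity-even solutions except for the Euler density. The latter is then excluded by evaluating the induced current on de Sitter space.

\section{The framework}\label{sec:framework}

\subsection{Local S-matrices for external fields}
We work on Minkowski space $(\RR^d,\eta)$ with $d\geq3$. Let $G$ be a compact connected Lie group, possibly trivial, with Lie algebra $\fg$. A \emph{source} is a pair $j=(h,A)$ consisting of a symmetric tensor field $h$ and a $\fg$-valued 1-form $A$, both smooth and compactly supported. We write $g=\eta+h$. Functionals of $j$ are understood as formal power series whose coefficients are distributions.

The theory is given by a Hilbert space with a continuous unitary positive energy representation of the covering of the connected Poincar\'e group. There is a unique translation invariant vacuum $\Omega$, contained in a dense invariant domain, and we set $\omega\doteq\langle\Omega,\cdot\,\Omega\rangle$. The coupling to sources is described by local S-matrices \cite{EG73},
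\be
S(j)=1+\sum_{n=1}^\infty\frac{i^n}{n!}\,T_n(j,\dots,j)\ .
\ee
The $T_n$ are symmetric, Poincar\'e covariant, tempered operator valued distributions. Their values and the adjoints of these map the domain into itself. The first order term is hermitian and defines the stress tensor and the currents,
\be
\Theta(j)\doteq T_1(j)=\int\bigl(\tfrac12T^{\mu\nu}h_{\mu\nu}+J^\mu_aA^a_\mu\bigr)\,\dd^dx\ .
\ee
We impose three conditions. The first two are
\begin{itemize}
\item[(A1)] \emph{Causal factorization:} $S(j_1+j_2)=S(j_1)S(j_2)$ if $\supp j_1$ does not meet the causal past of $\supp j_2$.
\item[(A2)] \emph{Absence of Goldstone bosons:} $P_0\Theta(j)\Omega=0$ for all $j$, where $P_0$ is the spectral projection of the momentum operator for the set $\{p^2=0,\ p\neq0\}$.
\end{itemize}
The third one is the Ward identity (A3) below. Condition (A2) always holds if scale invariance is unbroken.

\begin{lemma}\label{lem:scale}
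If the two-point functions of $T$ and $J$ are homogeneous of degree $-2d$ and $-2(d-1)$, respectively, then {\rm(A2)} holds.
\end{lemma}
\begin{proof}
Both fields are tensors of some rank $s$ and of dimension $\Delta=d-2+s$. The Fourier transform of the two-point function is a Lorentz covariant measure with values in the tensors of rank $2s$. The forward light cone without its tip is a single orbit. The restriction of the measure to it is therefore of the form $u(p)\theta(p^0)\delta(p^2)$ with $u(\Lambda p)=\Lambda u(p)$. By assumption, $u$ is homogeneous of degree $2\Delta-d+2=2s+d-2$, which exceeds $2s$. For $t>1$ there is a boost with $\Lambda p=tp$ whose eigenvalues on tensors of rank $2s$ are $t^k$, $|k|\leq2s$. Hence $u=0$, which means $\|P_0\Theta(j)\Omega\|=0$.
\end{proof}

\subsection{Anomalous Ward identities}
A \emph{parameter} $X=(\xi,\sigma,\lambda)$ consists of a vector field, a function and a $\fg$-valued function. It acts on sources by
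\be
\delta_Xg=L_\xi g+2\sigma g\ ,\qquad \delta_XA=L_\xi A+\dd\lambda+[A,\lambda]\ ,
\ee
and on functionals as a derivation. We write $\delta_\sigma$ and $\delta_\lambda$ if only one component is present. The variation $\delta_Xj$ is the sum of a term linear in $j$ and the inhomogeneous term
\be
k_X\doteq(L_\xi\eta+2\sigma\eta,\ \dd\lambda)\ .
\ee

Let $\nabla$ and $R$ be the Levi-Civita connection and the Riemann tensor of $g$. We assign the weight $k+2$ to $\nabla^kR$ and the weight $k+1$ to $\nabla^kA^a$. Consider products of these tensors of total weight $d$, completely contracted by means of $g^{-1}$ and at most one tensor $\varepsilon$. A \emph{natural density} is a complex linear combination of such contractions, multiplied by the volume form of $g$. It is \emph{even} if no term contains $\varepsilon$, and \emph{odd} if every term does. Gauge invariance is not required. Natural densities form a finite dimensional space, and their values at $j$ are supported in $\supp j$.

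\begin{itemize}
\item[(A3)] \emph{Ward identity:} there are natural densities $\tau$ and $\alpha_a$ such that, for all compactly supported $X$,
\be\label{eq:WI-S}
\delta_XS(j)=i\Ac(X)\,S(j)\ ,\qquad \Ac(X)\doteq\int\bigl(\sigma\tau+\lambda^a\alpha_a\bigr)\ .
\ee
\end{itemize}
We call $\tau$ the \emph{trace anomaly} and $\Gc(\lambda)\doteq\int\lambda^a\alpha_a$ the \emph{current anomaly}. As usual, mixed anomalies are put into $\Gc$. For purely gravitational anomalies see Remark~\ref{rem:grav}. By a \emph{conformal quantum field theory} we mean a theory which satisfies (A1), (A3) and the hypothesis of Lemma~\ref{lem:scale}.

At order zero in $j$, \eqref{eq:WI-S} says that
\be\label{eq:cons}
\Theta(k_X)=0\quad\text{for compactly supported }X\ ,
\ee
i.e.\ $T$ is conserved and traceless and $J$ is conserved. The effective action $W(j)\doteq-i\log\omega(S(j))$ satisfies
\be\label{eq:WI}
\delta_XW=\Ac(X)\ .
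\ee
From $[\delta_\lambda,\delta_\mu]=\delta_{[\lambda,\mu]}$ and $[\delta_\lambda,\delta_\sigma]=0$ we get the Wess-Zumino conditions
\begin{gather}
\delta_\lambda\Gc(\mu)-\delta_\mu\Gc(\lambda)=\Gc([\lambda,\mu])\ ,\label{eq:WZ1}\\
\delta_\lambda\int\sigma\tau=\delta_\sigma\Gc(\lambda)\ .\label{eq:WZ2}
\end{gather}

A \emph{counterterm} $\Gamma$ is the integral of a natural density. It has no term of first order in $j$, since the linear part of the density is a total derivative. The \emph{finite renormalization} $S\mapsto e^{i\Gamma}S$ preserves (A1)--(A3) and adds $\delta_X\Gamma$ to $\Ac(X)$.

Let $r$ be the reflection $x^1\mapsto-x^1$ and set $W^\pm(j)\doteq\frac12(W(j)\pm W(r^*j))$. Since $r^*\delta_Xj=\delta_{r^*X}r^*j$, the functionals $W^\pm$ satisfy \eqref{eq:WI} separately, with the even and odd parts $\tau^\pm$, $\alpha^\pm$ of the anomalies. No invariance of the theory under $r$ is involved here.

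\subsection{Ward identities for rigid symmetries}
We call a parameter $X$ \emph{rigid} if $k_X=0$. Then $\lambda$ is constant, $\xi$ is a conformal Killing field and $\sigma=-\partial_\mu\xi^\mu/d$. Thus $X$ is a polynomial of degree at most 2, and every affine function $\sigma$ occurs. For rigid $X$, the variation $\delta_Xj$ is linear in $j$ and compactly supported, so both sides of \eqref{eq:WI} make sense.

To prove that they are equal, we express their difference as a commutator with a charge. For this we split a localized symmetry into a past and a future part, as in \cite{BDFR23}. We then use the Jost-Lehmann-Dyson method known from proofs of Goldstone's theorem \cite{KRS66,ES67}; see \cite{MR71} for currents depending explicitly on $x$.

Let $\supp j$ lie in the interior of the double cone $\Oc=\{|x^0|+|\vec x|\leq\rho\}$. We denote by $J(\Oc)=\{|\vec x|\leq|x^0|+\rho\}$ the union of its causal past and future. Let $B=T_n(j,\dots,j)$, and let $M$ be the mass operator. For a bounded real Borel function $\varphi$ we define a distribution on sources by
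\be
c_\varphi(f)\doteq\langle\varphi(M)\Theta(f)\Omega,B\Omega\rangle-\langle B^*\Omega,\varphi(M)\Theta(f)\Omega\rangle\ .
\ee
In particular $c_1(f)=\omega([\Theta(f),B])$, and (A1) implies $\supp c_1\subset J(\Oc)$.

\begin{lemma}\label{lem:JLD}
If $\varphi\in C_c^\infty(0,\infty)$, then $\supp c_\varphi\subset J(\Oc)$.
\end{lemma}
\begin{proof}
For $y\in\RR$, let $u(\cdot,y)$ be the distribution belonging to the function $m\mapsto\cos(ym)$. With $\square=\partial_0^2-\Delta$ we have $\Theta(\square f)\Omega=-M^2\Theta(f)\Omega$. Hence $u$ is smooth and even in $y$ and solves $(\square-\partial_y^2)u=0$.

The complement of $J(\Oc)$ is the union of the wedges $U=\{\vec n\cdot\vec x>|x^0|+\rho\}$, $|\vec n|=1$. On $U\times\{0\}$ both $u$ and $\partial_yu$ vanish. Therefore $\theta(y)u$ solves the wave equation on $U\times\RR$, and it vanishes for $y<0$. We use Holmgren's theorem in the following form \cite[Thm.~8.6.8]{Hor}: if $U_1\subset U_2$ are open and convex, and every characteristic hyperplane meeting $U_2$ also meets $U_1$, then a solution on $U_2$ which vanishes on $U_1$ is zero.

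A characteristic hyperplane has the form $n\cdot x+n_yy=\mathrm{const}$ with $n^2=n_y^2$. If $n_y=0$, it is invariant under translations in $y$. If $n_y\neq0$, then $n$ is timelike and $n\cdot x$ takes every real value on $U$. In both cases it meets $U\times(-\infty,0)$ if it meets $U\times\RR$. Thus $u=0$ on $U\times\RR$. Writing $\varphi$ as a cosine transform gives the claim.
\end{proof}

\begin{proposition}\label{prop:rigid}
Under the conditions {\rm(A1)--(A3)}, the identity \eqref{eq:WI} holds for all rigid parameters.
\end{proposition}
\begin{proof}
Let $\theta_1$ and $\theta_2$ be smooth functions of $x^0$ which pass from $0$ to $1$ within $(-3\rho,-2\rho)$ and $(2\rho,3\rho)$, respectively. Let $\psi(\vec x)$ be a test function equal to $1$ for $|\vec x|\leq5\rho$. Then $\chi\doteq(\theta_1-\theta_2)\psi$ is a test function equal to $1$ near $\Oc$. For rigid $X$ we set
\be
k_-\doteq\psi\,k_{\theta_1X}\ ,\qquad k_+\doteq k_{\chi X}-k_-\ .
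\ee
Both have compact support. The support of $k_-$ is earlier than $\Oc$, and that of $k_+$ does not meet the past of $\Oc$. By (A1), the derivative of $S$ at $j$ in the direction $k_{\chi X}$ equals $i\Theta(k_+)S(j)+iS(j)\Theta(k_-)$. By \eqref{eq:cons}, $\Theta(k_+)=-\Theta(k_-)$. Hence \eqref{eq:WI-S} for the parameter $\chi X$ reads
\be
\delta_XS(j)-i[\Theta(k_-),S(j)]=i\Ac(X)\,S(j)\ .
\ee
It remains to show that $c_1(k_-)=0$.

Consider distributions $c$ with support in $J(\Oc)$ such that $c(k_Y)=0$ for all compactly supported parameters $Y$. This class is stable under differentiation. Such a $c$ may be applied to any smooth function whose support meets $J(\Oc)$ in a compact set, and $c(k_Y)=0$ extends to parameters $Y$ with this property. We define $q_X(c)\doteq c(k_{\theta_1X})=c(k_-)$. The operator $Y\mapsto k_Y$ has constant coefficients, so $\partial_\mu X$ is again rigid and
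\be
q_X(\partial_\mu c)=-c(k_{\theta_1\partial_\mu X})-c(k_{(\partial_\mu\theta_1)X})=-q_{\partial_\mu X}(c)\ .
\ee
Since $X$ has degree at most 2, it follows that $q_X(\square^2c)=0$.

For $\varphi\in C_c^\infty(0,\infty)$ we have $c_\varphi=\square^2c_{\varphi/m^4}$. The distribution $c_{\varphi/m^4}$ belongs to our class, by Lemma~\ref{lem:JLD} and \eqref{eq:cons}. Thus $c_\varphi(k_-)=0$. By dominated convergence this extends to the characteristic function of $(0,\infty)$. The remaining spectral projection of $M$ is the sum of $P_0$ and the projection onto $\Omega$. The former does not contribute by (A2), and the latter cancels in the commutator.
\end{proof}

From now on we use only the identity \eqref{eq:WI}, for compactly supported and for rigid parameters.

\section{Review of the parity-odd solutions of the Wess-Zumino condition}\label{sec:review}

Let $\Wc$ be the free graded commutative algebra over $\CC$ with generators $A^a$, $F_0^a$ and $\pi_k$ ($k\geq1$) of degrees $1$, $2$ and $4k$. Its elements define differential forms by the substitution $F_0^a=\dd A^a$, $\pi_k=\tr R^{2k}$, where $R$ is regarded as a matrix of 2-forms. The next lemma is the counting argument of Gilkey and Atiyah-Bott-Patodi \cite{Gil73,ABP73}. We include the proof because we do not assume gauge invariance.

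\begin{lemma}\label{lem:odd}
Every odd natural density is given by an element of $\Wc$ of degree $d$. An element of $\Wc$ of degree at most $d$ is zero if the corresponding form vanishes for all sources.
\end{lemma}
\begin{proof}
Commuting covariant derivatives produces terms with more factors. By induction we may therefore assume that the derivatives in each factor are symmetrized. Then at most one of them is contracted with $\varepsilon$. By the first Bianchi identity, at most two indices of a Riemann tensor are contracted with $\varepsilon$, and if there are two, they may be taken to be the first pair. By the second Bianchi identity, $\nabla R$ has at most two indices contracted with $\varepsilon$.

Hence the number of indices of a factor which are contracted with $\varepsilon$ is at most its weight. Equality holds only for the forms $A^a$, $\dd A^a$ and $R$. The total weight and the number of indices of $\varepsilon$ are both $d$, so equality holds for all factors. The remaining indices are the matrix indices of the forms $R$, and these are contracted to traces.

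For the second statement, note that the values of $A$, $\dd A$ and $R$ at a point can be prescribed independently. We may thus assume that the element is homogeneous in each of them and pass to the associated multilinear expression. Let $t_i\in\fg$, let $p_i,e_i$ be covectors and put $f_i\doteq p_i\wedge e_i$. As the $i$-th argument we insert $t_ie_i$ for $A$, $t_if_i$ for $\dd A$, or $f_i\otimes f_i$ for $R$. The result has the form
\be\label{eq:DC}
D\cdot Q\ .
\ee
Here $D$ is the exterior product of all covectors which occur. The factor $Q$ is the polarized element of $\Wc$, evaluated on the $t_i$ and on the matrices $f_i\in\mathfrak{so}(\eta)$. There are at most $d$ covectors, so $D$ is a nonzero polynomial, and $D\cdot Q=0$ implies $Q=0$. The matrices $p\wedge e$ span $\mathfrak{so}(\eta)$, and the polynomials $\tr f^{2k}$ with $4k\leq d$ are algebraically independent there. This proves the claim.
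\end{proof}

The forms $\tr R^{2k}$ are invariant under Weyl transformations \cite{CS74}, hence so are all odd natural densities. The odd part of \eqref{eq:WZ2} then gives $\delta_\lambda\tau^-=0$. Let us write $\tau^-$ as a polynomial in $A$, the curvature $F=\dd A+\frac12[A,A]$ and the $\pi_k$. A parameter with $\lambda(x)=0$ shifts $A(x)$ arbitrarily and does not change $F(x)$. Therefore
\be\label{eq:CP}
\tau^-=P(F,R)\ ,
\ee
where $P$ is a $G$-invariant polynomial in $F$ and the $\pi_k$. We call such expressions \emph{Chern-Pontryagin forms}. They exist only in even degree.

The standard current anomalies are obtained from an \emph{anomaly polynomial}, i.e.\ a Chern-Pontryagin form $I$ of formal degree $d+2$ which vanishes for $F=0$. Suppose that $I$ is homogeneous of degree $N+1$ in $F$. We denote its polarization in $F$ by the same symbol and set \cite{ZWZ84}
\be\label{eq:descent}
\Gc_I(\lambda)\doteq N(N+1)\int_0^1\dd t\,(1-t)\int\lambda^a\,\dd\, I(t_a,A,F_t,\dots,F_t)\ ,\qquad F_t=t\,\dd A+\tfrac{t^2}{2}[A,A]\ ,
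\ee
for $N\geq1$, where $(t_a)$ is the basis of $\fg$. For $N=0$ we set $\Gc_I(\lambda)\doteq\int I(\lambda)$, and we extend the definition linearly in $I$. It is well known that $\Gc_I$ solves \eqref{eq:WZ1}. Its density is odd, $G$-equivariant and has vanishing integral. The term of lowest degree in $A$ is $\int I(\lambda,\dd A,\dots,\dd A)$.

\begin{remark}\label{rem:grav}
For $d\equiv2\pmod4$ the right hand side of \eqref{eq:WI-S} may contain a purely gravitational anomaly in addition. This is an odd local functional of $\xi$, $\sigma$ and $h$ whose density is supported in $\supp h$. The proof of Proposition~\ref{prop:rigid} is not affected by it. In these dimensions $\tau^-$ vanishes for $A=0$, by Lemma~\ref{lem:odd}. Hence $W(h,A)-W^-(h,0)$ satisfies \eqref{eq:WI} without the additional term, and our results on $\tau$ and $\Gc$ remain valid.
\end{remark}

\section{Vanishing of the parity-odd trace anomaly}\label{sec:trace}

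By \eqref{eq:CP} we may assume that $d=2n$. A Chern-Pontryagin $d$-form $P$ begins at order $n$ in the sources, with the term
\be
P_n(j)=P(\dd A,R^\lin)\ ,
\ee
where $R^\lin$ is the linearized Riemann tensor of $h$. We examine the two sides of the rigid Ward identity at this order. In view of Section~\ref{sec:running} we allow $\eta$ to be Euclidean in the next three statements. In that case ``timelike'' and ``spacelike'' both mean ``nonzero''.

\begin{lemma}\label{lem:few}
Let $V$ be an $n$-linear distribution on sources which is invariant under translations and under the identity component of $\mathrm{SO}(\eta)$, and which changes sign under $r$. Then $V=0$.
\end{lemma}
\begin{proof}
We contract the $i$-th argument with a polarization $e_i\otimes e_i$ or $t_ie_i$, where the $t_i\in\fg$ are fixed. Such contractions determine $V$. We obtain a distribution in $n-1$ difference variables $y_i$ which depends polynomially on $e_1,\dots,e_n$. It changes sign under every reflection in a hyperplane with spacelike normal, since such a reflection differs from $r$ by an element of the identity component.

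It suffices to show that it vanishes for each fixed timelike $e_1$. We regard it as a distribution in the remaining vectors $z=(y_1,\dots,y_{n-1},e_2,\dots,e_n)$. It is invariant under the compact group $\mathrm{SO}(d-1)$ which fixes $e_1$. So it is determined by its values on test functions $u$ which are invariant under this group.

Together with $e_1$, the components of $z$ are only $d-1$ vectors. Hence there is a spacelike vector orthogonal to all of them, and the associated reflection $s_z\in\mathrm O(d-1)$ fixes $z$. For any reflection $s\in\mathrm O(d-1)$ we get $u(sz)=u(ss_zz)=u(z)$. As $V$ is odd under $s$, it vanishes on $u$.
\end{proof}

The other side of the Ward identity involves the first moments of $P_n$. For $d=4$ and $P=F\wedge F$ these are the Chern-Simons terms $-\int\dd x^\mu\wedge A\wedge\dd A$, which are obviously not zero. In general we have the following.

\begin{lemma}\label{lem:moment}
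Let $P$ be a Chern-Pontryagin $d$-form such that $\int x^\mu P_n(j)=0$ for all $\mu$ and $j$. Then $P=0$.
\end{lemma}
\begin{proof}
We polarize $P_n$ and insert $n$ sources of the form $h=u_i\,e_i\otimes e_i$ or $A=u_i\,t_ie_i$, with test functions $u_i$. For a plane wave $u_i$ with momentum $p_i$, the tensors $R^\lin$ and $\dd A$ are fixed nonzero multiples of $u_i\,f_i\otimes f_i$ and $u_i\,t_if_i$. So we obtain a differential operator in the $u_i$ whose symbol has the form \eqref{eq:DC}. With $q=\sum_ip_i$, the first factor is
\be
D=p_1\wedge e_1\wedge\dots\wedge p_{n-1}\wedge e_{n-1}\wedge q\wedge e_n\ .
\ee
Multiplication by $x^\mu$ and integration amount to differentiation with respect to $q_\mu$ at $q=0$, with $p_1,\dots,p_{n-1}$ fixed. Since $D$ vanishes at $q=0$, the hypothesis gives
\be
\int\Bigl(\frac{\partial D}{\partial q_\mu}\,Q\,\prod_{i=1}^n\hat u_i(p_i)\Bigr)\Big|_{q=0}\,\dd p_1\cdots\dd p_{n-1}=0
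\ee
for all $u_i$. The polynomials $\partial D/\partial q_\mu$ are nonzero. Hence $Q=0$ whenever $\sum_ip_i=0$, for real and therefore also for complex vectors.

We claim that $Q$ vanishes identically. It is a linear combination of products of traces $\tr(f_{i_1}\cdots f_{i_l})$ with $l\geq2$ and distinct indices. It is thus a polynomial in the scalar products $p_i\cdot p_k$, $p_i\cdot e_k$ and $e_i\cdot e_k$ with $i\neq k$. Let us assign arbitrary values to these and complete them to a symmetric $2n\times2n$ matrix by
\be
p_i\cdot p_i\doteq-\sum_{k\neq i}p_k\cdot p_i\ ,\qquad p_i\cdot e_i\doteq-\sum_{k\neq i}p_k\cdot e_i\ ,\qquad e_i\cdot e_i\doteq0\ .
\ee
This defines a symmetric bilinear form on the complex vector space with generators $p_i,e_i$ and the single relation $\sum_ip_i=0$. That space has dimension $d-1$, so the form is the pullback of $\eta$ under a linear map to $\CC^d$. The assigned values are therefore attained by complex vectors with $\sum_ip_i=0$, and the claim follows.

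We conclude that $P_n(j)=0$ for all $j$. Since $\dd A$ and $R^\lin$ take all algebraically possible values at a given point, $P=0$.
\end{proof}

\begin{proposition}\label{prop:core}
Let $P$ be a Chern-Pontryagin $d$-form. Suppose that there is a functional $V$ which is odd under $r$ and satisfies $\delta_XV=\int\sigma P$ for all rigid parameters $X=(\xi,\sigma,0)$. Then $P=0$.
\end{proposition}
\begin{proof}
For rigid $X$ the derivation $\delta_X$ preserves the order in $j$. The term of order $n$ thus satisfies $\delta_XV_n=\int\sigma P_n$. The parameters with $\sigma=0$ show that $V_n$ fulfils the hypothesis of Lemma~\ref{lem:few}, so $V_n=0$. Then $\int\sigma P_n=0$ for all affine functions $\sigma$, and Lemma~\ref{lem:moment} applies.
\end{proof}

By Proposition~\ref{prop:rigid} and \eqref{eq:CP} we can take $V=W^-$ and $P=\tau^-$. This proves our first result.

\begin{theorem}\label{thm:trace}
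In a theory satisfying {\rm(A1)--(A3)}, in particular in every conformal quantum field theory in dimension $d\geq3$, the parity-odd part of the trace anomaly vanishes.
\end{theorem}

We have not assumed that the anomaly is real. The theorem therefore also excludes an imaginary Pontryagin term in the Weyl variation of a causal and diffeomorphism invariant S-matrix for a free Weyl fermion.

\section{The trace identity for running couplings}\label{sec:running}

If a classically conformal theory is renormalized perturbatively, the trace of its stress tensor contains composite fields multiplied by beta functions. One may ask whether CP violating couplings produce a Pontryagin term at higher orders. To avoid infrared problems, we consider the Euclidean theory on the sphere $S^d$ with the round metric $g_0$. The sources $j=(g-g_0,A)$ are now arbitrary smooth fields on $S^d$, and $G$ is a symmetry group of the interaction.

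Our assumption in this section is that the effective action is a formal power series in $j$ and in finitely many constant couplings $z=(z_1,\dots,z_l)$, and that it satisfies the usual trace identity (see e.g.\ \cite{JO90})
\be\label{eq:trace-id}
\delta_XW=\int\sigma\tau+\sum_i\beta_i\,O_i(\sigma)\ ,\qquad X=(\xi,\sigma,0)\ ,
\ee
for all smooth $\xi$ and $\sigma$. Here $\tau$ is a power series in $z$ whose coefficients are gauge invariant natural densities. The sum is finite and runs over all composite fields in the trace, including those belonging to nonminimal couplings. Their coefficients are $\beta_i\in\CC[[z]]$, and their smeared expectation values $O_i(\sigma)$ are formal power series in $j$ and $z$.

A composite field is defined only up to the addition of a natural density. Such a redefinition changes $\tau$ by a multiple of $\beta_i$. We show that $\tau^-$ is entirely of this form.

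\begin{theorem}\label{thm:running}
If \eqref{eq:trace-id} holds, then $\tau^-=\sum_i\beta_iP_i$, where the $P_i$ are power series in $z$ whose coefficients are Chern-Pontryagin $d$-forms. After the redefinition $O_i(\sigma)\mapsto O_i(\sigma)+\int\sigma P_i$, the trace anomaly is parity even to all orders.
\end{theorem}
\begin{proof}
By the argument leading to \eqref{eq:CP}, the coefficients of $\tau^-$ are Chern-Pontryagin forms. Let $\mathfrak b\subset\CC[[z]]$ be the ideal generated by the $\beta_i$ and $\mathfrak m$ the maximal ideal. Let $\ell$ be a linear form on $\CC[[z]]$ which vanishes on $\mathfrak b+\mathfrak m^N$ for some $N$. In stereographic coordinates we have $g_0=e^{2u}\eta$ with the Euclidean metric $\eta$, and $r$ is an isometry of $g_0$. Applying $\ell$ to \eqref{eq:trace-id} and taking the odd part gives
\be\label{eq:sphere}
\delta_X\,\ell(W^-)=\int\sigma P\ ,\qquad P\doteq\ell(\tau^-)\ .
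\ee
For compactly supported sources on $\RR^d$ we define the odd functional
\be
V(h,A)\doteq\ell(W^-)(e^{2u}h,A)-\int uP\ .
\ee
By Weyl invariance it does not matter whether $P$ is evaluated on $\eta+h$ or on $e^{2u}(\eta+h)$.

Let $X=(\xi,\sigma,0)$ be rigid for $\eta$. It acts on the metric $e^{2u}(\eta+h)$ as the parameter $(\xi,\sigma-\xi u,0)$. This parameter extends smoothly to $S^d$, because $\xi$ extends to a conformal Killing field and $\sigma-\xi u=-\operatorname{div}_{g_0}\xi/d$. By \eqref{eq:sphere}, the variation of the first term of $V$ is $\int(\sigma-\xi u)P$. Moreover,
\be
\delta_X\int uP=\int uL_\xi P=-\int(\xi u)P\ .
\ee
Hence $\delta_XV=\int\sigma P$, and Proposition~\ref{prop:core} gives $P=0$.

The components of $\tau^-$ in a basis of Chern-Pontryagin forms therefore lie in $\mathfrak b+\mathfrak m^N$ for all $N$. By Krull's intersection theorem they lie in $\mathfrak b$.
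\end{proof}

\section{Current anomalies and the anomaly polynomial}\label{sec:current}

We return to Minkowski space and to the conditions (A1)--(A3). We first exploit constant gauge transformations, as is customary in algebraic renormalization \cite{BRS76}. Let us call a family $\alpha=(\alpha_a)$ of natural densities, or the associated functional $\Gc$, \emph{admissible} if it satisfies \eqref{eq:WZ1}, is $G$-equivariant, and fulfils $\int\alpha_a=0$ for all sources.

\begin{lemma}\label{lem:average}
After a finite renormalization the current anomaly is admissible.
\end{lemma}
\begin{proof}
For constant $\lambda$, Proposition~\ref{prop:rigid} shows that $\delta_\lambda W=\lambda^a\int\alpha_a$ is a counterterm. The space of counterterms is finite dimensional and $G$-invariant, and the exponential map of $G$ is surjective. Integrating along one-parameter subgroups, we see that $W(h,\mathrm{Ad}_uA)-W(h,A)$ is a counterterm for every $u\in G$. Its average over $G$ is again a counterterm. If we add it to $W$, the effective action becomes $G$-invariant. Then $\alpha$ is equivariant, and $\int\alpha_a=0$ by Proposition~\ref{prop:rigid}.
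\end{proof}

The even and odd parts of an admissible anomaly are admissible. Examples are the anomalies $\Gc_I$ and the variations $\delta_\lambda\Gamma$ of $G$-invariant counterterms. A further example is $\int\kappa(\lambda)E$, where $\kappa$ is a $G$-invariant linear form on $\fg$. Here $E$ is the Euler density, which is even, and $E\doteq0$ for odd $d$.

The next two propositions show that these examples span all admissible anomalies. They are proved by the standard methods of local BRST cohomology \cite{BDK90,BBH00}. We denote by $\delta^0_\lambda$ the variation $A\mapsto A+\dd\lambda$. If $\nu_a$ is the part of $\alpha_a$ of lowest order in $A$, or of lowest order in $j$, then $\int\nu_a=0$, and \eqref{eq:WZ1} implies
\be\label{eq:WZ0}
\delta^0_\lambda\int\mu^a\nu_a=\delta^0_\mu\int\lambda^a\nu_a\ .
\ee

\begin{proposition}\label{prop:odd}
Every odd admissible anomaly has the form $\Gc(\lambda)=\Gc_I(\lambda)+\delta_\lambda\Gamma$, with an anomaly polynomial $I$ and a counterterm $\Gamma$.
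\end{proposition}
\begin{proof}
By Lemma~\ref{lem:odd} we can calculate in $\Wc$. Let $\iota_a=\partial/\partial A^a$ and $\partial_a=\partial/\partial F_0^a$, so that $\dd=F_0^a\iota_a$. Then $\iota_a$ anticommutes with $\dd$, and $[\partial_a,\dd]=\iota_a$. The anticommutator of $\dd$ and $A^a\partial_a$ counts the polynomial degree in $A$ and $F_0$. Let $\nu_a$ be the part of $\alpha_a$ for which this degree has its lowest value $N$.

After integration by parts, \eqref{eq:WZ0} becomes
\be
\dd\mu^b\,(\iota_b\nu_a+\iota_a\nu_b)+\mu^b\,\dd\iota_a\nu_b=0\ ,
\ee
hence $\iota_b\nu_a+\iota_a\nu_b=0$. Let $\nu_a^{(s)}$ be the part of $\nu_a$ containing $s$ generators $A$. Then the $G$-invariant element $w\doteq\sum_s(s+1)^{-1}A^a\nu_a^{(s)}$ satisfies $\iota_aw=\nu_a$.

The Euler-Lagrange derivative of $\int\nu_a$ with respect to $A^b$ is $\iota_b\nu_a+\dd\partial_b\nu_a=\partial_b\dd\nu_a$, and it vanishes. Since every term of $\dd\nu_a$ contains a factor $F_0$, we get $\dd\nu_a=0$ and thus $\iota_a\dd w=0$. So $I\doteq\dd w$ is an invariant polynomial in $F_0$ and the $\pi_k$, and it defines an anomaly polynomial. With $\gamma\doteq(N+1)^{-1}A^a\partial_aw$ we have $w=(N+1)^{-1}A^a\partial_aI+\dd\gamma$. It follows that
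\be
\nu_a=(N+1)^{-1}\partial_aI-\dd\iota_a\gamma\ ,\qquad\text{i.e.}\qquad
\int\lambda^a\nu_a=\int I(\lambda,\dd A,\dots,\dd A)+\delta^0_\lambda\int\gamma\ .
\ee
Hence $\Gc(\lambda)-\Gc_I(\lambda)-\delta_\lambda\int\gamma$ is admissible and has only terms of degree greater than $N$. The degree is bounded by $d$, so iteration proves the claim.
\end{proof}

\begin{proposition}\label{prop:even}
Every even admissible anomaly has the form $\Gc(\lambda)=\int\kappa(\lambda)E+\delta_\lambda\Gamma$, with a $G$-invariant linear form $\kappa$ and a counterterm $\Gamma$.
\end{proposition}
\begin{proof}
Let $\nu_a$ be the term of $\alpha_a$ of lowest order $N$ in $j$. By covariance of $\alpha_a$ it is invariant under $\mathrm O(\eta)$ and under $h\mapsto h+L_\xi\eta$. It is therefore an invariant polynomial of weight $d$ in $A$, $R^\lin$ and their derivatives. In particular $1\leq N\leq d$. Lemma~\ref{lem:linear} in the appendix gives
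\be
\int\lambda^a\nu_a=\int\kappa(\lambda)E^\lin+\delta^0_\lambda\int\gamma\ .
\ee
Here $E^\lin$ is the lowest order term of $E$, $\kappa=0$ unless $2N=d$, and $\gamma$ is a polynomial of the same kind as $\nu_a$ but of order $N+1$. By averaging over $G$ we make $\kappa$ and $\gamma$ invariant.

By Weyl's theorem on orthogonal invariants, $\gamma$ is a sum of complete contractions with $\eta$. It is thus the lowest order term of a $G$-invariant even natural density $\gamma'$. Then $\Gc(\lambda)-\int\kappa(\lambda)E-\delta_\lambda\int\gamma'$ is admissible and has only terms of order greater than $N$. We iterate as before.
\end{proof}

So far we have not used Weyl transformations in this section. They are needed to exclude the Euler density. The idea is that the trace anomaly determines the induced current in conformally flat metrics, just as it determines the induced stress tensor \cite{BC77}.

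\begin{proposition}\label{prop:Euler}
Suppose that $d$ is even, that {\rm(A1)--(A3)} hold, and that $\Gc^+(\lambda)=\int\kappa(\lambda)E$. Then $\kappa=0$.
\end{proposition}
\begin{proof}
Fix $t\in\fg$. We evaluate $W^+$ and $\int\sigma\tau^+$ on $g=e^{2\phi}\eta$ and $A=vt$, where the function $\phi$ and the 1-form $v$ have compact support. Let $K(\phi,v)$ and $\int v_\mu D^\mu(\phi;\sigma)$ be the respective terms of first order in $v$. The vector density $D$ is a differential polynomial in $\phi$ and $\sigma$ which is linear in $\sigma$. No exponentials of $\phi$ occur because $\tau$ has weight $d$.

By \eqref{eq:WI}, the derivative of $K$ with respect to $\phi$ in the direction $\sigma$ is $\int v_\mu D^\mu(\phi;\sigma)$. By Poincar\'e invariance $K(0,v)=0$. Hence
\be
K(\phi,v)=\int v_\mu\Jc^\mu(\phi)\ ,\qquad\Jc(\phi)\doteq\int_0^1D(s\phi;\phi)\,\dd s\ .
\ee
So $\Jc$ is a differential polynomial, and its linearization is $\Jc'(\phi)[\sigma]=D(\phi;\sigma)$. The Ward identity for gauge transformations at $A=0$ gives
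\be\label{eq:div}
\partial_\mu\Jc^\mu(\phi)=-\kappa(t)\,E(e^{2\phi}\eta)\ .
\ee
A rigid parameter $X=(\xi,\sigma,0)$ acts by $\delta_X\phi=\xi\phi$ and $\delta_Xv=L_\xi v$. By Proposition~\ref{prop:rigid},
\be
\int\bigl(v_\mu\Jc'^\mu(\phi)[\xi\phi]+(L_\xi v)_\mu\Jc^\mu(\phi)\bigr)=\int v_\mu D^\mu(\phi;\sigma)\ ,
\ee
that is,
\be\label{eq:cov}
L_\xi\Jc(\phi)=\Jc'(\phi)[\xi\phi-\sigma]\ .
\ee
Equations \eqref{eq:div} and \eqref{eq:cov} are identities between differential polynomials. They therefore hold for every smooth function $\phi$ on any open set.

We choose $\phi=-\log x^0$ on the half space $x^0>0$, so that $e^{2\phi}\eta$ is the de Sitter metric. Its Killing fields are conformal Killing fields of $\eta$. Since $L_\xi(e^{2\phi}\eta)=2(\xi\phi-\sigma)e^{2\phi}\eta$, they satisfy $\xi\phi=\sigma$, and by \eqref{eq:cov} they leave $\Jc(\phi)$ invariant. The Killing fields which vanish at a given point act on its tangent space as the full Lorentz algebra. Thus $\Jc(\phi)=0$. The Euler density of de Sitter space is not zero, so \eqref{eq:div} implies $\kappa(t)=0$.
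\end{proof}

We can now state the complete result.

\begin{theorem}\label{thm:main}
Consider a theory satisfying {\rm(A1)--(A3)}, in particular any conformal quantum field theory in dimension $d\geq3$. After a finite renormalization:
\begin{enumerate}
\item[(i)] the current anomaly is parity odd and equals $\Gc_I$ for an anomaly polynomial $I$;
\item[(ii)] the trace anomaly is parity even and gauge invariant.
\end{enumerate}
If $d$ is odd, both anomalies vanish.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:average} and Propositions~\ref{prop:odd} and~\ref{prop:even}, a finite renormalization leads to $\Gc(\lambda)=\Gc_I(\lambda)+\int\kappa(\lambda)E$. The new S-matrix again satisfies (A1)--(A3). So the second term vanishes by Proposition~\ref{prop:Euler}, and $\tau$ is even by Theorem~\ref{thm:trace}. Since $\Gc_I$ is Weyl invariant, \eqref{eq:WZ2} shows that $\tau$ is gauge invariant. For odd $d$ there is no nonzero anomaly polynomial. There is no nonzero even natural density either, because a product of odd weight has an odd number of indices.
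\end{proof}

\begin{remark}
In four dimensions the even gauge invariant natural densities are spanned by $C^2$, $E$, $F^a_{\mu\nu}F^{b\,\mu\nu}$, and the square and the Laplacian of the scalar curvature. Of the last two, the first violates the consistency condition for two Weyl transformations and the second is removed by a counterterm \cite{BCR83}. The anomaly polynomial consists of a term cubic in $F$ and a term of the form $F\wedge\tr R^2$. What remains are the five types of terms outside the brackets in \eqref{eq:intro1} and \eqref{eq:intro2}, all of which occur for free fields.
\end{remark}

\section{Summary and Outlook}

An anomaly has to satisfy more than the Wess-Zumino condition. If there are no Goldstone bosons, its restriction to the symmetries of the flat background must be the variation of the effective action (Prop.~\ref{prop:rigid}). We have shown that this excludes all anomalies of the wrong parity which are built from the metric and a gauge field, in every dimension $d\geq3$. The trace anomaly is parity even (Thm.~\ref{thm:trace}), and the current anomaly descends from an anomaly polynomial (Thm.~\ref{thm:main}). For running couplings, the parity-odd trace anomaly can be absorbed into the composite fields (Thm.~\ref{thm:running}).

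We have taken the coupling to external fields as given, in the form of (A1) and (A3) or of \eqref{eq:trace-id}. We have not treated spacetime dependent scalar couplings. The case $d=2$ is different, since Lemma~\ref{lem:scale} fails there and an improvement of the stress tensor by a current can produce an Euler anomaly \cite{Nak18}. Finally, Lemma~\ref{lem:average} and Propositions~\ref{prop:odd} and~\ref{prop:even} do not use Weyl invariance, whereas Proposition~\ref{prop:Euler} does. We do not know whether the Euler density can be excluded for an unbroken symmetry in an arbitrary Wightman theory in four dimensions.

\appendix

\section{Parity-even cocycles at lowest order}\label{app}

The following lemma is a linearized version of the covariant Poincar\'e lemma \cite{BDK90,BBH00} and of Gilkey's characterization of the Euler density \cite{Gil75}. We prove it in the form needed above.

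\begin{lemma}\label{lem:linear}
Let $\nu_a$ be $\mathrm O(\eta)$-invariant polynomials of weight $d$ and order $N\geq1$ in $A$, $R^\lin$ and their derivatives. Assume \eqref{eq:WZ0}, and $\int\nu_a=0$ for all sources. Then
\be
\int\lambda^a\nu_a=\int\kappa_a\lambda^aE^\lin+\delta^0_\lambda\int\gamma\ ,
\ee
where $\gamma$ is an invariant polynomial of weight $d$ and order $N+1$ in the same variables, and the constants $\kappa_a$ vanish unless $2N=d$.
\end{lemma}
\begin{proof}
Let $V=\CC^d$. We consider modules over the ring $\CC[\partial]=\operatorname{Sym}V$ with a compatible action of $\mathrm O\doteq\mathrm O(d,\CC)$. Tensor products are taken over $\CC$, with derivatives acting by the Leibniz rule. For such a module $U$, let $H_k(U)$ be the homology of the Koszul complex $(\Lambda^kV\otimes U,\partial)$. In particular $H_0(U)$ is $U$ modulo total derivatives. A module of the form $\CC[\partial]\otimes U$ is free, so it has $H_k=0$ for $k\geq1$, and its $H_0$ is naturally isomorphic to $U$. Taking $\mathrm O$-invariants commutes with homology.

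\emph{Step 1: Invariant homology of the curvatures.} Let $K_0,K_1,L_0,L_1$ be the free modules generated by the components of a function $\lambda$, a 1-form $A$, a covector field $\xi$ and a symmetric tensor $h$, respectively. The substitutions $A=\dd\lambda$ and $h_{\mu\nu}=\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$ give exact sequences
\be\label{eq:sequences}
0\to Z\to K_1\to K_0\to\CC\to0\ ,\qquad0\to Y\to L_1\to L_0\to\fp\to0\ .
\ee
Here $Z$ and $Y$ are generated by $\dd A$ and $R^\lin$, and $\fp=V\oplus\Lambda^2V$ is spanned by $\xi_\mu$ and $\partial_{[\mu}\xi_{\nu]}$. Exactness is dual to the following classical facts for polynomial fields. A closed 1-form is exact. A tensor $h$ with $R^\lin=0$ is of the form $L_\xi\eta$. A Killing field is determined by the values of $\xi_\mu$ and $\partial_{[\mu}\xi_{\nu]}$ at a point, and these are arbitrary.

We tensor \eqref{eq:sequences} with a module $U$. The two middle terms are free, so
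\be
H_k(Z\otimes U)\cong H_{k+2}(U)\ ,\qquad H_k(Y\otimes U)\cong H_{k+2}(\fp\otimes U)\qquad(k\geq1)\ .
\ee
For $k=0$ the right hand sides are the kernels of the maps to $H_0(K_1\otimes U)$ and $H_0(L_1\otimes U)$, respectively. Note also that $H_0(K_1\otimes\cdot\,)$ and $H_0(L_1\otimes\cdot\,)$ preserve injections.

Let $U_{s,m}\doteq Z^{\otimes s}\otimes Y^{\otimes m}$. We put $\tilde H_k\doteq H_k$ for $k\geq1$, and let $\tilde H_0(U_{s,m})$ be the kernel of $H_0(U_{s,m})\to H_0(K_1^{\otimes s}\otimes L_1^{\otimes m})$. Iterating the above isomorphisms, we obtain
\be\label{eq:shift}
\tilde H_k(U_{s,m})\cong H_{k+2s+2m}(\fp^{\otimes m})\qquad\text{for }(k,s,m)\neq(0,0,0)\ .
\ee
The right hand side is a subquotient of $\Lambda^{k+2s+2m}V\otimes\fp^{\otimes m}$. In an $\mathrm O$-invariant, every index of the exterior power has to be contracted with one of the at most $2m$ indices of $\fp^{\otimes m}$. Hence there are no invariants unless $k=s=0$. In that case they form a space of dimension at most one and have $4m$ indices. All maps preserve the number of indices. So $\tilde H_0(U_{0,m})^{\mathrm O}$ is represented by polynomials without derivatives of $R^\lin$, and these have weight $2m$. For $2m=d$ it is spanned by $E^\lin$, which has vanishing integral and, containing no derivative of $R^\lin$, is nonzero in $H_0(U_{0,m})$.

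Let $\Pc_\inv$ be the algebra of polynomials in $\dd A^a$, $R^\lin$ and their derivatives. It is a direct sum of direct summands of the modules $U_{s,m}$. A polynomial in the derivatives of $A$ and $h$ without constant term is a total derivative if its integral always vanishes. We have therefore shown:
\begin{itemize}
\item[(a)] $H_k(\Pc_\inv)^{\mathrm O}=0$ for $k\geq1$.
\item[(b)] An invariant element of $\Pc_\inv$ of weight $d$ with vanishing integral is the sum of a multiple of $E^\lin$ and the divergence of a covariant vector with components in $\Pc_\inv$.
\end{itemize}

\emph{Step 2: Descent.} Let $\Pc$ be the algebra generated by $A^a$, $R^\lin$, anticommuting ghosts $c^a$ and their derivatives. Let $\mathsf s$ be the differential defined by $\mathsf sA^a=\dd c^a$, with signs chosen such that it anticommutes with the Koszul differential. By \eqref{eq:sequences} and the K\"unneth formula, its cohomology is $\Pc_\inv\otimes\Lambda(c^a)$. Derivatives act trivially on the second factor.

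Put $w_0\doteq c^a\nu_a$. By \eqref{eq:WZ0} the integral of $\mathsf sw_0$ vanishes. Integration by parts on a ghost shows that $\mathsf sw_0$ is a total derivative in $\Pc$. The part of $\Pc$ of positive ghost number is a direct summand of a free module, so it has $H_k=0$ for $k\geq1$. We can thus solve
\be
\mathsf sw_k+\partial w_{k+1}=0
\ee
recursively, with $w_k\in(\Lambda^kV\otimes\Pc)^{\mathrm O}$ of ghost number $k+1$. The finite sum $w=\sum_kw_k$ is annihilated by $\mathsf s+\partial$.

Let $w_k$ be the last nonzero term, and suppose $k\geq1$. Then $\mathsf sw_k=0$, and the class of $w_k$ in the cohomology of $\mathsf s$ is a Koszul cycle. By (a), $w_k=\partial y+\mathsf sy'$ with invariant elements $y\in\Lambda^{k+1}V\otimes\Pc$ and $y'\in\Lambda^kV\otimes\Pc$, where $\mathsf sy=0$. Subtracting $(\mathsf s+\partial)(y+y')$ from $w$ removes $w_k$ and changes $w_0$ at most by a total derivative. After finitely many steps $\mathsf sw_0=0$. Then $w_0=c^a\nu'_a+\mathsf s\gamma'$ with $\nu'_a\in\Pc_\inv$, and hence
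\be
\int\lambda^a\nu_a=\int\lambda^a\nu'_a+\delta^0_\lambda\int\gamma'\ .
\ee
We may take $\nu'_a$ and $\gamma'$ to be invariant, of weight $d$, and of order $N$ and $N+1$, respectively.

Choosing $\lambda$ constant near the support of the source gives $\int\nu'_a=0$. By (b), $\nu'_a=\kappa_aE^\lin+\partial_\mu v_a^\mu$ with $v_a^\mu\in\Pc_\inv$. Since $\int\lambda^a\partial_\mu v_a^\mu=-\delta^0_\lambda\int A^a_\mu v_a^\mu$, the lemma follows with $\gamma=\gamma'-A^a_\mu v_a^\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP73} M.~Atiyah, R.~Bott and V.~K.~Patodi, \emph{On the heat equation and the index theorem}, Invent. Math. \textbf{19} (1973) 279.

\bibitem{BBH00} G.~Barnich, F.~Brandt and M.~Henneaux, \emph{Local BRST cohomology in gauge theories}, Phys. Rep. \textbf{338} (2000) 439.

\bibitem{BM16} F.~Bastianelli and R.~Martelli, \emph{On the trace anomaly of a Weyl fermion}, JHEP \textbf{11} (2016) 178.

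\bibitem{BRS76} C.~Becchi, A.~Rouet and R.~Stora, \emph{Renormalization of gauge theories}, Ann. Phys. \textbf{98} (1976) 287.

\bibitem{BCR83} L.~Bonora, P.~Cotta-Ramusino and C.~Reina, \emph{Conformal anomaly and cohomology}, Phys. Lett. B \textbf{126} (1983) 305.

\bibitem{BGL14} L.~Bonora, S.~Giaccari and B.~Lima de Souza, \emph{Trace anomalies in chiral theories revisited}, JHEP \textbf{07} (2014) 117.

\bibitem{Bou07} N.~Boulanger, \emph{General solutions of the Wess-Zumino consistency condition for the Weyl anomalies}, JHEP \textbf{07} (2007) 069.

\bibitem{BDK90} F.~Brandt, N.~Dragon and M.~Kreuzer, \emph{The gravitational anomalies}, Nucl. Phys. B \textbf{340} (1990) 187.

\bibitem{BC77} L.~S.~Brown and J.~P.~Cassidy, \emph{Stress tensors and their trace anomalies in conformally flat space-time}, Phys. Rev. D \textbf{16} (1977) 1712.

\bibitem{BDFR23} R.~Brunetti, M.~D\"utsch, K.~Fredenhagen and K.~Rejzner, \emph{The unitary Master Ward Identity: time slice axiom, Noether's theorem and anomalies}, Ann. Henri Poincar\'e \textbf{24} (2023) 469.

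\bibitem{CS74} S.-S.~Chern and J.~Simons, \emph{Characteristic forms and geometric invariants}, Ann. of Math. \textbf{99} (1974) 48.

\bibitem{CL26} C.~Corian\`o and S.~Lionetti, \emph{Testing parity-odd trace anomalies with conformal three-point functions}, arXiv:2612.06235.

\bibitem{CLM23} C.~Corian\`o, S.~Lionetti and M.~M.~Maglio, \emph{CFT correlators and CP-violating trace anomalies}, Eur. Phys. J. C \textbf{83} (2023) 839.

\bibitem{DS93} S.~Deser and A.~Schwimmer, \emph{Geometric classification of conformal anomalies in arbitrary dimensions}, Phys. Lett. B \textbf{309} (1993) 279.

\bibitem{EG73} H.~Epstein and V.~Glaser, \emph{The role of locality in perturbation theory}, Ann. Inst. H. Poincar\'e A \textbf{19} (1973) 211.

\bibitem{ES67} H.~Ezawa and J.~A.~Swieca, \emph{Spontaneous breakdown of symmetries and zero-mass states}, Commun. Math. Phys. \textbf{5} (1967) 330.

\bibitem{FZ19} M.~B.~Fr\"ob and J.~Zahn, \emph{Trace anomaly for chiral fermions via Hadamard subtraction}, JHEP \textbf{10} (2019) 223.

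\bibitem{Gil73} P.~B.~Gilkey, \emph{Curvature and the eigenvalues of the Laplacian for elliptic complexes}, Adv. Math. \textbf{10} (1973) 344.

\bibitem{Gil75} P.~B.~Gilkey, \emph{Local invariants of an embedded Riemannian manifold}, Ann. of Math. \textbf{102} (1975) 187.

\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{JO90} I.~Jack and H.~Osborn, \emph{Analogs for the $c$-theorem for four-dimensional renormalisable field theories}, Nucl. Phys. B \textbf{343} (1990) 647.

\bibitem{KLO26} H.~Kakkad, R.~Larue and A.~Ochirov, \emph{Quantum anomalies from three-point on-shell bootstrap}, arXiv:2606.28193.

\bibitem{KRS66} D.~Kastler, D.~W.~Robinson and A.~Swieca, \emph{Conserved currents and associated symmetries; Goldstone's theorem}, Commun. Math. Phys. \textbf{2} (1966) 108.

\bibitem{LQZ23} R.~Larue, J.~Quevillon and R.~Zwicky, \emph{Trace anomaly of Weyl fermions via the path integral}, JHEP \textbf{12} (2023) 064.

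\bibitem{LQZ24} R.~Larue, J.~Quevillon and R.~Zwicky, \emph{Gravity-gauge anomaly constraints on the energy-momentum tensor}, JHEP \textbf{05} (2024) 307.

\bibitem{MR71} D.~Maison and H.~Reeh, \emph{Goldstone's theorem for a class of currents not covariant under translations}, Commun. Math. Phys. \textbf{24} (1971) 67.

\bibitem{Nak12} Y.~Nakayama, \emph{CP-violating CFT and trace anomaly}, Nucl. Phys. B \textbf{859} (2012) 288.

\bibitem{Nak18} Y.~Nakayama, \emph{Realization of impossible anomalies}, Phys. Rev. D \textbf{98} (2018) 085002.

\bibitem{Sta12} Y.~S.~Stanev, \emph{Correlation functions of conserved currents in four dimensional conformal field theory}, Nucl. Phys. B \textbf{865} (2012) 200.

\bibitem{WZ71} J.~Wess and B.~Zumino, \emph{Consequences of anomalous Ward identities}, Phys. Lett. B \textbf{37} (1971) 95.

\bibitem{ZWZ84} B.~Zumino, Y.-S.~Wu and A.~Zee, \emph{Chiral anomalies, higher dimensions, and differential geometry}, Nucl. Phys. B \textbf{239} (1984) 477.

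\end{thebibliography}

\end{document}
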